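\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Besov spaces with slowly varying smoothness]{An elementary proof of the optimal embeddings of Besov spaces with slowly varying smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Besov spaces of zero classical smoothness, slowly varying functions, optimal embeddings, discretization}
\subjclass[2020]{46E35, 46E30, 26A12}

\begin{abstract}
Neves and Opic proved that the Besov space $B^{0,b}_{p,r}(\R^n)$ with slowly varying smoothness $b$ is embedded into a space $Z_{p,q,n,\bar b}(\R^n)$ of small Lebesgue type if and only if $q\ge r$. We give a short self-contained proof of both implications. Along one lacunary sequence of scales, the embedding becomes a one-step recurrence, and sums of characteristic functions of cubes show that it fails for $q<r$. No interpolation theory, weighted Hardy inequality or earlier embedding theorem is used. The proof also covers $p=1$.
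\end{abstract}

\maketitle

\section{Introduction}

A function in the Besov space $B^{0,b}_{p,r}(\R^n)$, which has zero classical smoothness and slowly varying smoothness $b$, is slightly more integrable than a general function in $L_p(\R^n)$. Caetano, Gogatishvili and Opic measured this gain in the Lorentz--Zygmund and Lorentz--Karamata scales \cite{CGO1,CGO2}. Their approach rests on Kolyada's rearrangement inequality \cite{Kol88} and its converse, and already involves the quantity $\|f^*\|_{p;(0,t)}$. For periodic functions and logarithmic $b$, embeddings into spaces of small Lebesgue type were obtained in \cite{CD,Dom}. On optimal targets for Besov spaces of generalized smoothness, see also \cite{Net,GK}.

For an arbitrary slowly varying $b$, Neves and Opic \cite[Theorem 3.1]{NO} proved that
\begin{equation}\label{intro}
\big\|t^{-1/q}\,\bar b(t^{1/n})\,\|f^*\|_{p;(0,t)}\big\|_{q;(0,\infty)}
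\lesssim \|f\|_{B^{0,b}_{p,r}}
\quad\text{for all } f\in B^{0,b}_{p,r}(\R^n)
\end{equation}
if and only if $q\ge r$. Here $1<p<\infty$, $1\le r,q<\infty$, and $\bar b$ is given by \eqref{bbar} below. Their proof of sufficiency interpolates the embedding $B^{n/p}_{p,1}\hookrightarrow L_\infty$. It needs the $K$-functional of $(L_p,W^k_p)$, moduli of smoothness of higher order, two limiting reiteration formulae and a weighted inequality for monotone functions. For necessity, they prove an embedding between two scales of interpolation spaces and then apply the characterization in \cite[Theorem 3.3]{CGO2}. When $p<n$, sufficiency can also be deduced from the estimate $\|f^*\|_{p;(0,t^n)}\lesssim\omega_1(f,t)_p$, which Dom\'{\i}nguez and Tikhonov \cite{DT} obtain from the sharp Sobolev embedding. That estimate is false for $p>n$.

Our purpose is to prove the whole theorem directly from the definitions. We choose scales $t_k$ at which $\|\tau^{-1/r}b(\tau)\|_{r;(t_k,\infty)}=A^k$, with $A$ a large constant. Apart from the term $\|f\|_p$, the two sides of \eqref{intro} are then equivalent to $\|x\|_{\ell_q}$ and $\|y\|_{\ell_r}$, where
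\[
x_k=A^k\|f^*\|_{p;(0,t_k^n)},\qquad y_k=A^k\omega_1(f,t_k)_p .
\]
Fubini's theorem gives $x_{k+1}\le Ay_k+\frac12x_k$, and this proves sufficiency. A sum of $N$ multiples of characteristic functions of cubes, one for each of $N$ scales, turns \eqref{intro} into $N^{1/q}\lesssim N^{1/r}$, and this proves necessity.

The devices we combine have a history. Discretizing along the level sequence of a primitive of the weight is standard; see, e.g., \cite{GP}. Lemma~\ref{lem:average} is an $L_p$ version of a known averaging argument. The closest form we know is in Mart\'{\i}n \cite[Section 3]{Mar}, where it is applied to $|f|^{\min\{1,p\}}$ and yields essentially our lemma for $p=1$. Absorbing a term taken at a much larger scale is also familiar, see Kolyada \cite[Section 5]{Kol23}, and lacunary sums of bumps are the usual test functions for sharp embeddings, see \cite{Tri}. The simplification comes from using one sequence of scales for all these purposes.

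Section~2 fixes the notation and Section~3 states the results. Section~4 contains two lemmas, and Section~5 the proof of the theorem. In Section~6, which that proof does not need, we recover some further results of \cite{NO}.

\section{Notation, definitions and basic properties}

We write $|E|$ for the Lebesgue measure of $E\subset\R^n$, $\chi_E$ for its characteristic function, and $\|\cdot\|_{q;I}$ for the $L_q$-(quasi-)norm on an interval $I$. The symbol $\hookrightarrow$ denotes a continuous embedding. Constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ depend only on $n$, $p$, $q$, $r$ and the weights involved.

A measurable function $b:(0,\infty)\to(0,\infty)$ is \emph{slowly varying}, $b\in SV(0,\infty)$, if for every $\varepsilon>0$ the functions $t^{\varepsilon}b(t)$ and $t^{-\varepsilon}b(t)$ are equivalent to a non-decreasing and a non-increasing function, respectively. We use only the first property, which says that
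\begin{equation}\label{sv}
b(t)\le C_\varepsilon\lambda^{\varepsilon}\,b(\lambda t)\quad\text{for all } t>0,\ \lambda\ge1 .
\end{equation}
Let $1\le r<\infty$, $0<q<\infty$, and suppose that
\begin{equation}\label{cond}
\|t^{-1/r}b(t)\|_{r;(0,1)}=\infty,\qquad \|t^{-1/r}b(t)\|_{r;(1,\infty)}<\infty .
\end{equation}
Put
\begin{equation}\label{bbar}
b_r(t):=\|\tau^{-1/r}b(\tau)\|_{r;(t,\infty)},\qquad
\bar b=\bar b_{(r,q)}:=b_r^{\,1-r/q}\,b^{\,r/q}.
\end{equation}
Thus $\bar b_{(r,r)}=b$. The function $b$ is positive and, by \eqref{sv}, locally bounded. Hence, by \eqref{cond}, $b_r$ is a continuous decreasing bijection of $(0,\infty)$ onto itself.

Let $1\le p<\infty$. For a measurable function $f$ on $\R^n$ with non-increasing rearrangement $f^*$, we write throughout
\begin{equation}\label{F}
F(t):=\|f^*\|_{p;(0,t^n)}=\sup_{|E|\le t^n}\|f\chi_E\|_p,\qquad t>0 .
\end{equation}
The second equality is the textbook identity $\int_0^u g^*=\sup_{|E|\le u}\int_E|g|$ for $g=|f|^p$, see \cite[Chapter 2, Proposition 3.3]{BS}. The modulus of continuity of $f\in L_p(\R^n)$ is
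\[
\omega_1(f,t)_p:=\sup_{|h|\le t}\|f(\cdot+h)-f\|_p .
\]
Both $F$ and $\omega_1(f,\cdot)_p$ are non-decreasing.

\begin{definition}
The space $B^{0,b}_{p,r}(\R^n)$ is the set of $f\in L_p(\R^n)$ with
\[
\|f\|_{B^{0,b}_{p,r}}:=\|f\|_p+\|t^{-1/r}b(t)\,\omega_1(f,t)_p\|_{r;(0,\infty)}<\infty .
\]
For a measurable weight $a\ge0$, the space $Z_{p,q,n,a}(\R^n)$ is the set of measurable $f$ for which
\begin{equation}\label{Z}
\begin{split}
\|f\|_{Z_{p,q,n,a}}&:=\big\|t^{-1/q}a(t^{1/n})\,\|f^*\|_{p;(0,t)}\big\|_{q;(0,\infty)}\\
&\phantom{:}=n^{1/q}\,\|t^{-1/q}a(t)F(t)\|_{q;(0,\infty)}
\end{split}
\end{equation}
is finite. Replacing $(0,\infty)$ by $(0,1)$ in \eqref{Z} defines $Z^{loc}_{p,q,n,a}(\R^n)$.
\end{definition}

\section{Main results}

\begin{theorem}\label{main}
Let $n\in\N$, $1\le p,r<\infty$ and $0<q<\infty$. Let $b\in SV(0,\infty)$ satisfy \eqref{cond}, and let $\bar b$ be given by \eqref{bbar}. The following are equivalent:
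\begin{enumerate}[\upshape(i)]
\item $q\ge r$;
\item $B^{0,b}_{p,r}(\R^n)\hookrightarrow Z_{p,q,n,\bar b}(\R^n)$;
\item $B^{0,b}_{p,r}(\R^n)\hookrightarrow Z^{loc}_{p,q,n,\bar b}(\R^n)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{main}, let $q\ge r$.
\begin{enumerate}[\upshape(a)]
\item $Z_{p,r,n,b}(\R^n)\hookrightarrow Z_{p,q,n,\bar b}(\R^n)$, so $q=r$ gives the smallest target in {\rm(ii)}.
\item If $\kappa:(0,\infty)\to[0,\infty)$ is non-increasing and $B^{0,b}_{p,r}(\R^n)\hookrightarrow Z^{loc}_{p,q,n,\kappa\bar b}(\R^n)$, then $\kappa$ is bounded.
\item Let $\theta:=r/q-r/\max\{p,q\}$ and $\widetilde b(t):=b_r(t^{1/n})^{1-\theta}\,b(t^{1/n})^{\theta}$. Then
\[
\|t^{1/p-1/q}\,\widetilde b(t)f^*(t)\|_{q;(0,\infty)}
\lesssim\|f\|_{Z_{p,q,n,\bar b}}\lesssim\|f\|_{B^{0,b}_{p,r}}
\]
for all $f\in B^{0,b}_{p,r}(\R^n)$.
\end{enumerate}
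\end{corollary}

\begin{remark}
For $p>1$ and $q\ge1$, the equivalence of (i) and (ii) is \cite[Theorem 3.1]{NO}. Parts (a), (b) and (c) contain Theorem 3.4, Theorem 3.5 and Corollary 3.2 of \cite{NO}, respectively (numbered as in the arXiv version). It is also shown in \cite[Theorem 3.7]{NO} that the first inequality in (c) can be reversed exactly when $q=p$. We neither use nor reprove that comparison of target spaces.
\end{remark}

\section{Auxiliary assertions}

From now on the assumptions of Theorem~\ref{main} are in force. Multiplying $b$ by a constant, we may suppose that $b_r(1)=1$.

\begin{lemma}\label{lem:scales}
There is $A\ge2$ such that the decreasing sequence $(t_k)_{k\in\Z}$ defined by $b_r(t_k)=A^k$ satisfies
\begin{equation}\label{gap}
(n\,t_j/t_k)^{1/p}\le A^{-2(j-k)}\quad\text{for all } j>k .
\end{equation}
Moreover, for every non-decreasing $g:(0,\infty)\to[0,\infty]$,
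\begin{align}
\|t^{-1/q}\,\bar b(t)g(t)\|_{q;(0,\infty)}&\approx\big\|(A^kg(t_k))_{k\in\Z}\big\|_{\ell_q},\label{disc}\\
\|t^{-1/q}\,\bar b(t)g(t)\|_{q;(0,1)}&\gtrsim\big\|(A^kg(t_k))_{k\ge1}\big\|_{\ell_q}.\label{discloc}
\end{align}
\end{lemma}

\begin{proof}
Integrating the $r$-th power of \eqref{sv}, with $\varepsilon=1/(6p)$, we get
\[
b_r(t)\le C\lambda^{1/(6p)}\,b_r(\lambda t)\quad\text{for all } t>0,\ \lambda\ge1 .
\]
Let $A:=\max\{2,n,C^2\}$. For $m=j-k\ge1$, take $t=t_j$ and $\lambda=t_k/t_j$. Then $A^m\le A^{m/2}\lambda^{1/(6p)}$, so $\lambda\ge A^{3pm}\ge nA^{2pm}$. This is \eqref{gap}.

The substitution $u=b_r(t)^r$, $du=-b(t)^r\,dt/t$, gives
\begin{equation}\label{mass}
\int_{t_{k+1}}^{t_k}\bar b(t)^q\,\frac{dt}{t}
=\int_{A^{kr}}^{A^{(k+1)r}}u^{q/r-1}\,du=\frac rq\,(A^q-1)\,A^{kq}.
\end{equation}
Since $g$ is non-decreasing, it follows that
\[
\big(A^{k+1}g(t_{k+1})\big)^q\lesssim\int_{t_{k+1}}^{t_k}\bar b(t)^qg(t)^q\,\frac{dt}{t}\lesssim\big(A^kg(t_k)\big)^q .
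\]
Summing over $k\in\Z$ gives \eqref{disc}. As $t_0=1$, summing over $k\ge0$ gives \eqref{discloc}.
\end{proof}

The second lemma rests on the fact that a small set has a nearby translate on which $f$ has little mass.

\begin{lemma}\label{lem:average}
For all $f\in L_p(\R^n)$ and $s,t>0$,
\[
F(t)\le\omega_1(f,s)_p+(n\,t/s)^{n/p}F(s).
\]
\end{lemma}

\begin{proof}
Let $|E|\le t^n$ and $Q:=(0,s/n)^n$. Since $|Q|\le s^n$, Fubini's theorem and \eqref{F} give
\[
\frac1{|Q|}\int_Q\int_E|f(z+h)|^p\,dz\,dh
=\frac1{|Q|}\int_E\|f\chi_{z+Q}\|_p^p\,dz\le(n\,t/s)^nF(s)^p .
\]
Hence some $h\in Q$ satisfies $\|f(\cdot+h)\chi_E\|_p\le(n\,t/s)^{n/p}F(s)$. As $|h|\le s$,
\[
\|f\chi_E\|_p\le\|f(\cdot+h)-f\|_p+\|f(\cdot+h)\chi_E\|_p
\le\omega_1(f,s)_p+(n\,t/s)^{n/p}F(s).
\]
Now take the supremum over $E$.
\end{proof}

\section{Proof of Theorem \ref{main}}

For $f\in L_p(\R^n)$ and $k\in\Z$, put
\[
x_k:=A^kF(t_k),\qquad y_k:=A^k\omega_1(f,t_k)_p .
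\]
We apply Lemma~\ref{lem:scales} to $F$ and, with $r$ in place of $q$, to $\omega_1(f,\cdot)_p$. In view of \eqref{Z}, this gives
\begin{equation}\label{norms}
\begin{gathered}
\|f\|_{Z_{p,q,n,\bar b}}\approx\|x\|_{\ell_q},\qquad
\|f\|_{Z^{loc}_{p,q,n,\bar b}}\gtrsim\|(x_k)_{k\ge1}\|_{\ell_q},\\
\|f\|_{B^{0,b}_{p,r}}\approx\|f\|_p+\|y\|_{\ell_r}.
\end{gathered}
\end{equation}
The implication (ii)$\Rightarrow$(iii) is trivial.

\begin{proof}[Proof of the sufficiency part, {\rm(i)$\Rightarrow$(ii)}]
Let $f\in B^{0,b}_{p,r}(\R^n)$. Lemma~\ref{lem:average} and \eqref{gap} give $F(t_{k+1})\le\omega_1(f,t_k)_p+A^{-2}F(t_k)$. Multiplying by $A^{k+1}$, we obtain
\[
x_{k+1}\le Ay_k+\tfrac12x_k\quad\text{for all } k\in\Z .
\]
The number $S_N:=\|(x_k)_{k\le N}\|_{\ell_r}$ is finite, because $x_k\le A^k\|f\|_p$. By the triangle inequality, $S_N\le A\|y\|_{\ell_r}+\frac12S_N$, so $S_N\le2A\|y\|_{\ell_r}$ for every $N$. Since $q\ge r$,
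\[
\|x\|_{\ell_q}\le\|x\|_{\ell_r}\le2A\|y\|_{\ell_r},
\]
and (ii) follows from \eqref{norms}.
\end{proof}

\begin{proof}[Proof of the necessity part, {\rm(iii)$\Rightarrow$(i)}]
Let $Q_k:=(0,t_k)^n$ and $\varphi_k:=t_k^{-n/p}\chi_{Q_k}$, so that $\|\varphi_k\|_p=1$. The symmetric difference of $Q_k$ and $Q_k-h$ has measure at most $2n|h|\,t_k^{n-1}$. Hence
\[
\omega_1(\varphi_k,t)_p\le2\min\{1,(n\,t/t_k)^{1/p}\}.
\]
Take $t=t_j$, and use the first term of the minimum if $j\le k$ and \eqref{gap} if $j>k$. This gives
\begin{equation}\label{bump}
A^{j-k}\,\omega_1(\varphi_k,t_j)_p\le2A^{-|j-k|}\quad\text{for all } j,k\in\Z .
\end{equation}
Let $I$ be any set of $N\ge1$ positive integers, and put
\[
f:=\sum_{k\in I}A^{-k}\varphi_k .
\]
Then $\|f\|_p\le1$ and, by \eqref{bump}, $y_j\le2\sum_{k\in I}A^{-|j-k|}$. Since $\sum_{m\in\Z}A^{-|m|}\le3$, we have $y_j\le6$ and $\sum_jy_j\le6N$. Thus $\sum_jy_j^r\le6^rN$, and \eqref{norms} yields
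\begin{equation}\label{test}
\|f\|_{B^{0,b}_{p,r}}\lesssim N^{1/r}.
\end{equation}
On the other hand, $x_k\ge A^k\|f\chi_{Q_k}\|_p\ge1$ for every $k\in I$, so \eqref{norms} yields $\|f\|_{Z^{loc}_{p,q,n,\bar b}}\gtrsim N^{1/q}$. Therefore (iii) implies $N^{1/q}\lesssim N^{1/r}$ for all $N$, that is, $q\ge r$.
\end{proof}

\section{Proof of Corollary \ref{cor}}

(a) By \eqref{Z} and \eqref{disc}, this is the inequality $\|x\|_{\ell_q}\le\|x\|_{\ell_r}$.

\smallskip
(b) Let $k\ge1$ and $f:=A^{-k}\varphi_k$. By \eqref{test} with $I=\{k\}$, we have $\|f\|_{B^{0,b}_{p,r}}\lesssim1$. On $(t_k,t_{k-1})\subset(0,1)$ we have $F=A^{-k}$ and $\kappa\ge\kappa(t_{k-1})$. Hence, by \eqref{Z} and \eqref{mass},
\[
\kappa(t_{k-1})\lesssim\|f\|_{Z^{loc}_{p,q,n,\kappa\bar b}}\lesssim1 .
\]
Since $t_k\to0$ and $\kappa$ is non-increasing, $\kappa$ is bounded.

\smallskip
(c) Let $J_k:=(t_{k+1}^n,t_k^n)$. By \eqref{norms} and Theorem~\ref{main}, it is enough to show that
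\begin{equation}\label{block}
\|t^{1/p-1/q}\,\widetilde b(t)f^*(t)\|_{q;J_k}\lesssim A^kF(t_k)\quad\text{for all } k\in\Z .
\end{equation}
Suppose first that $q\ge p$. On $J_k$ we have $\widetilde b(t)=b_r(t^{1/n})\le A^{k+1}$ and $t^{1/p}f^*(t)\le F(t_k)$. The latter gives $t^{q/p-1}f^*(t)^q\le F(t_k)^{q-p}f^*(t)^p$, and \eqref{block} follows by integration.

If $q<p$, put $1/\rho:=1/q-1/p$, so that $\widetilde b(t)=\bar b_{(r,\rho)}(t^{1/n})$. By H\"older's inequality, the left-hand side of \eqref{block} is at most $\|t^{-1/\rho}\,\widetilde b(t)\|_{\rho;J_k}\,F(t_k)$. The first factor is equivalent to $A^k$, by \eqref{mass} with $\rho$ in place of $q$. \qed

\end{document}
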